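# Unique sign reversal of the beyond-Luttinger-liquid thermodynamics of a one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sign of the leading beyond-Luttinger-liquid thermal correction of the repulsive one-dimensional Bose gas for every interaction strength $\gamma$. We prove that the $T^4$ terms of the contact, the free energy, the pressure and the chemical potential each change sign exactly once. The four reversals occur at distinct couplings, ordered as $0.26<\gamma_\mu<\gamma_P<\gamma_A<\gamma_{\mathcal C}<1.74$. In suitable units, the free-energy coefficient is strictly monotonic through the whole crossover. The proof uses no expansion in $\gamma$ and no numerical solution of the Bethe-Ansatz equations. It rests on a concavity property and a positive integral representation of the density as a function of the Fermi rapidity.

## I. Introduction

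At low temperature, a gapless one-dimensional (1D) fluid is described by Luttinger liquid (LL) theory, and its thermodynamic quantities are shifted by terms of order $T^2$. The next terms, of order $T^4$, probe the curvature of the spectrum and the interactions between excitations. For bosons with contact repulsion [1], they can be extracted from the exact Yang-Yang equation [2,3].

De Rosi, Massignan, Lewenstein and Astrakharchik [4] studied these corrections for the chemical potential $\mu$, the pressure $P$ and Tan's contact $\mathcal C$. Using the Bogoliubov and hard-core models, they found them negative in the Gross-Pitaevskii (GP) limit and positive in the Tonks-Girardeau (TG) limit. Further expansions in limiting regimes were given in Ref. [5].

Panfil and Ristivojevic [6] then obtained the exact $T^4$ coefficient $C_4$ of the free energy $A$ (see also the review [7]). They expanded it at weak and strong coupling, and found numerically that it vanishes at $\gamma\approx0.606$. Their expression involves derivatives of the solution of an integral equation, and its sign is not manifest. To our knowledge, neither the number of sign changes nor their order among the different observables has been established.

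In this paper, we settle both questions. We first write the exact coefficients in a convenient form. We then bound all their ingredients uniformly in $\gamma$, and show that each coefficient can cross zero in one direction only. The quartic coefficient itself is due to Ref. [6]. The new results are the uniform bounds and the Theorem of Sec. II.

## II. Model

We consider the Hamiltonian
$$H=-\sum_i\partial_{i}^2+2c\sum_{i>j}\delta(r_i-r_j),\qquad c>0,$$
in units $\hbar=2m=k_B=1$, in the thermodynamic limit at density $n$. The interaction strength is $\gamma=c/n$. We set $c=1$, except when differentiating with respect to $c$.

Let $\mathcal K$ be the operator with kernel $\mathcal K(k-q)=1/\{\pi[1+(k-q)^2]\}$ on $[-Q,Q]$, where $Q$ is the Fermi rapidity. We define $Z=(1-\mathcal K)^{-1}1$, the positive resolvent kernel $R=\mathcal K(1-\mathcal K)^{-1}$, and
$$y=\pi n=\tfrac12\int_{-Q}^QZ\,dk,\qquad u=R(Q,Q),\qquad w=R(Q,-Q).$$
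Thus $\gamma=\pi/y$ decreases from $\infty$ to $0$ as $Q$ grows. With primes denoting $d/dQ$, the Luttinger parameter $K$, the sound velocity $v$ and the ground-state chemical potential $\mu_0$ obey the standard relations [6,8]
$$y'=K=Z(Q)^2,\qquad K'=4wK,\qquad u'=2w^2,\qquad v=2y/K=\mu_0'.\tag{1}$$

We use the dimensionless variables
$$x_j=\frac{y^{j-1}y^{(j)}}{K^j},\qquad x\equiv x_2=2wv,\qquad U=uv,\qquad \theta=\frac{\pi y}{K^2}.$$
The derivative $D=n\,\partial_n=(v/2)\,d/dQ$ acts on them as
$$\begin{gathered}Dx_j=(j-1-jx)x_j+x_{j+1},\qquad DU=(1-x)U+x^2/4,\\ DK=xK,\qquad Dv=(1-x)v.\end{gathered}\tag{2}$$

At fixed density, the thermal shift of each $O=A,\mu,P,\mathcal C$ takes the form (see Appendix A)
$$\Delta O=\Delta O_{\rm LL}\Big[1+\frac{\pi^2}{60K}\frac{F_O}{\ell_O}\,\bar T^2+\mathcal O(\bar T^4)\Big],\qquad \bar T=\frac{T}{mv^2}.\tag{3}$$
Here $\ell_A=1$, $\ell_\mu=1-x$, $\ell_P=2-x$ and $\ell_{\mathcal C}=x$, all of which are positive by (B1) below. The coefficients are
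$$F_A=16-10x-\tfrac72x^2+3x_3-6(2-x)U,\tag{4}$$
$$F_\mu=(5-4x)F_A+\Lambda,\qquad F_P=(6-4x)F_A+\Lambda,\qquad F_{\mathcal C}=4xF_A-\Lambda,\tag{5}$$
where
$$\Lambda\equiv-DF_A=6U(2-4x+3x^2-x_3)+10x-10x^2-\tfrac{31}2x^3+(4+16x)x_3-3x_4.\tag{6}$$
In the notation of Ref. [6], $C_4=-K^4F_A/(2880\pi^2)$.

**Theorem.**

1. $F_A$ increases strictly with $\gamma$, from $-\infty$ to $16$.
2. Each $F_O$ has exactly one zero $\gamma_O$ in $0<\gamma<\infty$. The zero is simple, and $F_O$ is negative below it and positive above it.
3. The zeros satisfy $\gamma_\mu<\gamma_P<\gamma_A<\gamma_{\mathcal C}$, with
$$0.26<\gamma_\mu<\gamma_P<0.82,\qquad 0.41<\gamma_A<0.98,\qquad 0.66<\gamma_{\mathcal C}<1.74 .$$

The proof relies on four estimates, derived in Appendices B–E.

**(B1)** For all $Q$, one has $0<x\le\frac12$, $\theta\le1$ and $\frac{\pi v}6-\frac18\le U\le\frac{\pi v}6$.

**(B2)** For $Q\ge1$, one has $\gamma<1.74$, $U\ge0.57$, $\theta\ge0.766$, $x\ge0.387\,\theta\ge0.296$, and
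$$|x_3|\le0.177\,\theta^{3/2},\qquad |x_4|\le0.43\,\theta^2,\qquad |x_5|\le1.42\,\theta^{5/2}.$$

**(B3)** For $Q\ge1$ and $U\ge1.16$, one has $|x_3|\le0.135$, $|x_4|\le0.30$ and $|x_5|\le0.91$.

**(B4)** For $Q\le1$, one has $\Lambda>0$ and $F_{\mathcal C}>0$.

By Eq. (5) and (B4), all four $F_O$ are positive for $Q\le1$. Hence **in Secs. III–V we take $Q\ge1$, so that $0.296\le x\le\frac12$.**

We also record two consequences of (B1) and (B2). Since $v'=2(1-x)\ge1$, we have $U\to\infty$ as $Q\to\infty$. Since $\gamma=4\theta/v^2$, we have
$$\frac{0.84}{(U+1/8)^2}\le\gamma\le\frac{1.097}{U^2}.\tag{7}$$

## III. Free Energy

Let us first show that $\Lambda>0$. As a function of $U$, expression (6) is increasing, because $2-4x+3x^2\ge\frac34$. Setting $U=0.57$ and using (B2) gives
$$\Lambda\ge6.84-3.68x-15.5x^3-0.177(0.58+16x)-1.29>0.25,$$
where the minimum is at $x=\frac12$. Together with (B4), this shows that $F_A$ decreases strictly with $Q$ everywhere.

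For $Q\to0$, the quantities $x$, $x_3$ and $U$ vanish, so $F_A\to16$. For $Q\to\infty$, Eq. (4) gives $F_A\to-\infty$. This proves part 1 of the Theorem, and part 2 for $O=A$.

To locate the zero, we note that expression (4) decreases with $U$, and
$$F_A|_{U=1.06}\ge3.28-3.64x-3.5x^2-0.531>0,$$
$$F_A|_{U=1.30}\le0.4-2.2x-3.5x^2+0.531<0 .$$
Equation (7) then yields $0.41<\gamma_A<0.98$.

The entropy, the energy and the specific heat at fixed length reverse at the same coupling. Their relative corrections are, respectively, $2$, $3$ and $6$ times that of $A$. Moreover, $K>1$ and $F_A<16$ imply that the coefficient of $\bar T^2$ in Eq. (3) for $A$ is always below its TG value $4\pi^2/15$.

## IV. Chemical Potential and Pressure

Explicitly, we have $F_\mu=F_P-F_A$ and
$$F_P=96-114x+9x^2-\tfrac32x^3+(22+4x)x_3-3x_4-6U(10-10x+x^2+x_3).$$
Both expressions decrease with $U$, and (B2) gives
$$F_P|_{U=1.16}\ge26.4-44.4x+2.04x^2-1.5x^3-0.177(15.04+4x)-1.29>0.2,$$
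$$F_\mu|_{U=1.65}\le0.8-14.9x+2.6x^2+0.177(9.1+4x)+1.29<-0.2 .$$
Both coefficients are therefore negative at large $Q$, and each has a zero.

Let $F=\kappa F_A+\Lambda$ denote either of them, with $\kappa=5-4x$ or $6-4x$. At a zero of $F$, one has $F_A=-\Lambda/\kappa<0$, and hence $F_P\le0$. This forces $U>1.16$, so (B3) applies.

At the same point,
$$DF=D\Lambda-\Big(\kappa-\frac{4Dx}{\kappa}\Big)\Lambda .$$
Since $\kappa\ge5-4x\ge3$ and $Dx\le x-2x^2+0.135$, the bracket is at least $4.82-\frac{16}3x+\frac83x^2>\frac{11}4$. It is thus enough to show that $J\equiv\frac{11}4\Lambda-D\Lambda$ is positive.

From Eqs. (2) and (6),
$$\begin{aligned}D\Lambda={}&10x-37x^2-\tfrac{25}2x^3+\tfrac{195}2x^4+U(12-60x+126x^2-90x^3)\\&+[18+16x-128x^2+(60x-42)U]\,x_3+16x_3^2+(28x-5-6U)x_4-3x_5,\end{aligned}\tag{8}$$
so that
$$\begin{aligned}J={}&U(21-6x-76.5x^2+90x^3)+(17.5x+9.5x^2-30.125x^3-97.5x^4)\\&+[128x^2+28x-7+(25.5-60x)U]\,x_3-16x_3^2+(6U-3.25-28x)x_4+3x_5 .\end{aligned}$$
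The two polynomials on the first line are smallest at $x=\frac12$, where they equal $10.125$ and $1.265\ldots$. Also,
$$\partial_UJ\ge10.125-8.1\times0.135-6\times0.30>0,$$
so we may set $U=1.16$. The coefficients of $x_3$ and $x_4$ are then at most $33.8$ and $10.3$ in modulus. Therefore
$$J\ge11.74+1.26-4.57-0.30-3.09-2.73>0 .$$

Hence $DF<0$ at every zero. Two consecutive zeros cannot both have negative slope, so the zero is unique.

At $\gamma_A$ one has $F_P=\Lambda>0$, and at $\gamma_P$ one has $F_\mu=-F_A>0$. This gives $\gamma_\mu<\gamma_P<\gamma_A$. Finally, both zeros have $1.16<U<1.65$, and Eq. (7) gives the stated interval.

## V. Tan's Contact

For the contact, Eq. (5) reads
$$F_{\mathcal C}=54x-30x^2+\tfrac32x^3-4(1+x)x_3+3x_4-6U(2+4x-x^2-x_3).\tag{9}$$
This expression decreases with $U$, and
$$F_{\mathcal C}|_{U=0.63}\ge-8.889+38.17x-26.22x^2>0,$$
$$F_{\mathcal C}|_{U=1}\le-12+30x-24x^2+1.5x^3+1.44<0 .$$
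A zero therefore exists, and every zero has $0.63<U<1$.

At a zero, $DF_{\mathcal C}$ equals $G\equiv DF_{\mathcal C}-\frac23F_{\mathcal C}$. Using $DF_{\mathcal C}=4F_A\,Dx-4x\Lambda-D\Lambda$ and Eq. (8), we find
$$G=g_0+g_3x_3-4x_3^2+g_4x_4+3x_5,$$
where
$$\begin{aligned}g_0&=18x-151x^2+117.5x^3-7.5x^4-U(4+20x-86x^2+30x^3),\\ g_3&=\tfrac{146}3-\tfrac{172}3x+26x^2-U(10+12x),\\ g_4&=3-16x+6U .\end{aligned}$$
Since $G$ is affine in $U$, we only need to check $U=0.63$ and $U=1$.

With $\theta_*=\min(1,x/0.387)$, estimate (B2) bounds $G$ by the sum of three functions of $x$. Upper bounds for them on $[0.296,0.5]$ are:

| | $g_0+4.26\,\theta_*^{5/2}$ | $0.177\,\theta_*^{3/2}g_3$ | $0.43\,\theta_*^2\lvert g_4\rvert$ | sum |
|---|---|---|---|---|
| $U=0.63$ | $-4.72$ | $3.75$ | $0.53$ | $-0.44$ |
| $U=1$ | $-5.34$ | $2.79$ | $1.22$ | $-1.33$ |

These entries are checked as follows.

- The first function is convex for $x\le0.387$ and decreasing afterwards. It suffices to evaluate it at $0.296$ and $0.387$.
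- The second is positive, increasing up to $0.387$ and decreasing afterwards.
- The third peaks at $x=0.5$ in the first row and at $x=0.375$ in the second.

Thus $DF_{\mathcal C}<0$ at every zero, and the zero is unique. At $\gamma_A$ one has $F_{\mathcal C}=-\Lambda<0$, so $\gamma_{\mathcal C}>\gamma_A$. Equation (7) and (B2) give $0.66<\gamma_{\mathcal C}<1.74$. This completes the proof of the Theorem.

Since $F_{\mathcal C}=K^{-4}D(K^4F_A)$, it also follows that $C_4(\gamma)$ has exactly one stationary point, a minimum at $\gamma_{\mathcal C}$.

## VI. Experimental Considerations

The sign of $F_O$ is that of the initial slope of $\Delta O/\Delta O_{\rm LL}$ plotted against $T^2$. The Theorem divides the crossover into exactly five regimes:

| Range of $\gamma$ | $\mu$ | $P$ | $A$ | $\mathcal C$ |
|---|---|---|---|---|
| $(0,\gamma_\mu)$ | − | − | − | − |
| $(\gamma_\mu,\gamma_P)$ | + | − | − | − |
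| $(\gamma_P,\gamma_A)$ | + | + | − | − |
| $(\gamma_A,\gamma_{\mathcal C})$ | + | + | + | − |
| $(\gamma_{\mathcal C},\infty)$ | + | + | + | + |

The first and last rows are the Bogoliubov and hard-core patterns of Ref. [4]. The other three occur in neither limit. At $\gamma=\gamma_O$, and only there, the LL prediction for $\Delta O$ holds with relative error $\mathcal O(T^4)$.

The rigorous intervals are wide. As a guide, the zeros of $5C_4+\gamma\partial_\gamma C_4$, $6C_4+\gamma\partial_\gamma C_4$ and $\partial_\gamma C_4$ can be estimated from the truncated weak-coupling series of Ref. [6]. This gives $\gamma_\mu\approx0.43$, $\gamma_P\approx0.47$ and $\gamma_{\mathcal C}\approx0.99$, alongside their $\gamma_A\approx0.606$. These estimates are not part of the proof.

## VII. Conclusions

We have proved that the opposite signs found in the GP and TG limits are connected by a single reversal for each of $\mu$, $P$, $A$ and $\mathcal C$, and that the reversals come in a strict order. Behind this behavior lies one monotonic function, $F_A$.

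The result concerns the $T^4$ term at fixed $\gamma$. We have not determined how the four reversal points move at finite temperature.

## Appendix A: Low-temperature expansion

Here we derive Eqs. (3)–(6). The Yang-Yang equations are
$$\varepsilon(k)=k^2-\mu-\int\mathcal K(k-q)L(\varepsilon(q))\,dq,\qquad P=\frac1{2\pi}\int L(\varepsilon)\,dk .$$
We write $L(\varepsilon)=T\ln(1+e^{-\varepsilon/T})=\langle(T\xi-\varepsilon)_+\rangle$, where $\xi$ is a logistic random variable, with $\langle\xi^2\rangle=\pi^2/3$ and $\langle\xi^4\rangle=7\pi^4/15$.

For $\mu,c>0$, the solution is unique and has an asymptotic expansion in even powers of $T$ to all orders [9]. The expansion can also be differentiated in $\mu$ and $c$, for the following reason. The $T=0$ solution $\varepsilon_0$ has simple zeros at $\pm Q$, so the integrals of $(e-\varepsilon)_+$ are smooth in $(\varepsilon,e,c)$ near $(\varepsilon_0,0,c)$. The region $|T\xi|>\text{const}$ contributes terms that vanish with all derivatives as $T\to0$. Since the linearization $1-\mathcal K$ is invertible, the implicit function theorem makes $P$ jointly smooth in $(T,\mu,c)$ up to $T=0$.

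Differentiating the equations and using the symmetry of $\mathcal K$ gives $2\pi\partial_TP=\int(-\partial_\mu\varepsilon)\,\partial_TL\,dk$. Let $q(e)$ be the positive root of $\varepsilon(q)=e$. Then
$$\partial_TP=\frac1\pi\,\partial_\mu\Big[\frac{\pi^2}3Tq(0)+\frac{7\pi^4}{90}T^3\partial_e^2q(0)\Big]+\mathcal O(T^5).$$

Set $\sigma=\partial_k\varepsilon_0(Q)=vZ(Q)$. The first thermal correction is
$$\varepsilon-\varepsilon_0=-\frac{\pi^2T^2}{6\sigma}\,[R(k,Q)+R(k,-Q)],$$
and an integration by parts gives $\partial_k^2\varepsilon_0(Q)=2Z(Q)-\sigma(u+w)$. To the required orders,
$$q(0)=Q+\frac{\pi^2T^2}6\frac{u+w}{\sigma^2},\qquad \partial_e^2q(0)=\frac{u+w}{\sigma^2}-\frac{2Z(Q)}{\sigma^3}.$$

Hence $P=P_0+P_2T^2+P_4T^4+\dots$, with $P_2=\pi/(6v)$. Using $\partial_\mu=(2/v^2)D$,
$$P_4=\frac{\pi^3}{180}\,\partial_\mu\frac{6U+3x-7}{v^3K}=\frac{\pi^3}{90v^5K}\Big[21-20x+\tfrac32x^2+3x_3-6(2-x)U\Big].$$
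The Legendre transform to fixed density subtracts from $P_4$ the term
$$\frac{(\partial_\mu P_2)^2}{2\,\partial_\mu^2P_0}=\frac{5\pi^3(1-x)^2}{90v^5K},$$
where $\partial_\mu^2P_0=K/(\pi v)$. The thermal shift of the free-energy density is therefore
$$\Delta f=-\frac{\pi T^2}{6v}-\frac{\pi^3F_A\,T^4}{90v^5K}+\mathcal O(T^6).$$

Finally, $n\Delta\mu=D\Delta f$ and $\Delta P=(D-1)\Delta f$. The contact is a positive multiple of $c\,\partial_cf$, and dimensional analysis gives $c\,\partial_c=3-2j-D$ on the coefficient of $T^j$. These relations yield Eqs. (3)–(6).

As a check, the TG values $F_\mu=80$ and $F_P=96$ reproduce the Sommerfeld results of Ref. [4]. The GP limits $x\to\frac12$, $F_A\simeq-3K$ and $\Lambda\simeq3K/2$ reproduce its Bogoliubov results.

## Appendix B: Concavity of the square root of the density

This Appendix shows that $\sqrt y$ is concave in $Q$, and deduces (B1). We adapt the maximum-principle method of Gabriel [10], used by Borell [11] for Brunn-Minkowski inequalities for capacity.

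### 1. Electrostatic problem

Let $V_Q$ be the potential in the half-space $z>0$ that equals $1$ on a horizontal disc of radius $Q$ centered at $\mathbf r_c=(0,0,\frac12)$, and vanishes on the plane $z=0$ and at infinity. Love's solution [12] of this problem is expressed through $Z$, as noticed by Gaudin [13]. On the axis it reads
$$V_Q=\frac1\pi\int_{-Q}^QZ(k)\Big[\frac1{z-\frac12+ik}-\frac1{z+\frac12+ik}\Big]dk\simeq\frac{2y}{\pi z^2}\qquad(z\to\infty).\tag{10}$$

By the maximum principle, contracting a point toward $\mathbf r_c$ does not decrease $V_Q$. The harmonic function $-(\mathbf r-\mathbf r_c)\cdot\nabla V_Q$ is thus nonnegative, and therefore positive. In particular, $\nabla V_Q\ne0$ off the disc.

### 2. Three-point inequality

Let $V_0$, $V_1$ and $V$ correspond to the radii $Q_0$, $Q_1$ and $(Q_0+Q_1)/2$. We claim that
$$V\Big(\frac{\mathbf r_0+\mathbf r_1}2\Big)\ge\min\{V_0(\mathbf r_0),V_1(\mathbf r_1)\}.\tag{11}$$

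Suppose not, and put $W=V+\epsilon V(1-V)$ with small $\epsilon>0$. Then
$$\Phi=\min\{V_0(\mathbf r_0),V_1(\mathbf r_1)\}-W\Big(\frac{\mathbf r_0+\mathbf r_1}2\Big)$$
attains a positive maximum. At this maximum:

- The midpoint is off its disc, because $W<1$ there.
- $V_0(\mathbf r_0)=V_1(\mathbf r_1)$, since otherwise $V$ would have a local minimum.
- This common value is below $1$, since otherwise the midpoint would lie on its disc.
- The two gradients point in the same direction, $\nabla V_i=\alpha_i\boldsymbol\nu$ with $\alpha_i>0$ and $|\boldsymbol\nu|=1$. Otherwise, opposite displacements of the two points would raise both $V_i$ at fixed midpoint.

Let $H_i$ be the Hessian of $V_i$, which is traceless. Displace $\mathbf r_i$ by
$$\frac{\mathbf h}{\alpha_i}-\boldsymbol\nu\,\frac{\mathbf h\cdot H_i\mathbf h}{2\alpha_i^3}.$$
Both $V_i$ then change by $\boldsymbol\nu\cdot\mathbf h+o(h^2)$. Stationarity of $\Phi$ gives $\nabla W=\alpha\boldsymbol\nu$, where $2/\alpha=1/\alpha_0+1/\alpha_1$. The quadratic part of the change of $\Phi$ has trace
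$$-\frac{\nabla^2W}{2\alpha^2}=\frac{\epsilon|\nabla V|^2}{\alpha^2}>0 .$$
This is impossible at a maximum, which proves Eq. (11).

Now take $\mathbf r_i$ on the axis at heights $h\sqrt{y(Q_i)}$, and let $h\to\infty$. Equations (10) and (11) show that $\sqrt y$ is concave.

### 3. Proof of (B1)

Concavity means $2yy''\le y'^2$, that is, $x\le\frac12$. Also $x>0$, because $w>0$.

The symbol of $1-\mathcal K$ is $1-e^{-|\omega|}\le|\omega|$. The operator $|\omega|$ maps $\sqrt{Q^2-k^2}$ to $1$ on $[-Q,Q]$. Using this trial function in the variational principle for $y=\frac12\langle1,(1-\mathcal K)^{-1}1\rangle$ gives
$$y\ge\pi Q^2/4.\tag{12}$$
The slope of the concave function $\sqrt y$ is therefore at least $\sqrt\pi/2$. Since this slope equals $\sqrt{\pi/(4\theta)}$, we conclude that $\theta\le1$ and that $\theta$ is nondecreasing.

As $Q\to\infty$, $u$ increases to the total weight of the closed paths, with steps distributed by $\mathcal K$, that stay on one side of their starting point. By Spitzer's cyclic-permutation argument [14], the $j$-step paths contribute $\mathcal K^{*j}(0)/j=1/(\pi j^2)$. Hence $u\to\pi/6$. Since
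$$0<\frac{du}{dv}=\frac{x^2}{4(1-x)v^2}\le\frac1{8v^2},$$
integration gives the bounds on $U$.

## Appendix C: Positive representation of the density

Here we prove that
$$y=\frac{\pi Q^2}4+\frac{3Q}4+y_r,\qquad y_r=bQ^2+\int_0^\infty\frac{Q^2}{Q^2+t^2}\,d\nu(t),\tag{13}$$
with $b\ge0$ and $\nu$ a positive measure.

### 1. Analytic continuation

After rescaling to $I=[-1,1]$, we have $Y\equiv y/Q=\frac12\langle1,M^{-1}1\rangle$. Here $M$ is the restriction to $I$ of the Fourier multiplier $1-e^{-\lambda|\omega|}$, with $\lambda=1/Q$. For $\operatorname{Re}\lambda>0$, the operator $1-M$ is a strict contraction. Thus $Y$ is analytic with positive real part for $\operatorname{Re}Q>0$, and real for real $Q$.

The Herglotz-Cauer theorem [15] represents such a function as
$$Y=b_0Q+\int_0^\infty\frac{Q}{Q^2+t^2}\,d\nu_0(t).$$
Here $b_0=\lim_{Q\to\infty}Y/Q$, and $\nu_0$ is a positive measure whose absolutely continuous part has density $(2/\pi)\operatorname{Re}Y(it+0)$. Equation (12) gives $b_0\ge\pi/4$. To obtain Eq. (13), it remains to show that $\operatorname{Re}Y\ge3/4$ on the imaginary axis.

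### 2. Boundary estimate

Write $M=M_1+iM_2$, with $M_1$ and $M_2$ real and symmetric. The real part of $M^{-1}$ is $(M_1+M_2M_1^{-1}M_2)^{-1}$. The Cauchy-Schwarz inequality gives
$$\operatorname{Re}Y\ge\frac2B,\qquad B=\langle1,M_11\rangle+\langle M_21,M_1^{-1}M_21\rangle .$$

As $\lambda\to is$ with $s>0$, the symbols of $M_1$ and $M_2$ tend to $1-\cos s\omega$ and $\sin s|\omega|$. The first is a discrete Dirichlet Laplacian on $I$, and is boundedly invertible. The symbol of $M_1$ is always at least $\frac12[1-\cos(\omega\operatorname{Im}\lambda)]$, so the inverses stay bounded and $B$ converges. We now show that $B\le8/3$ in this limit.

Let $h(k)=\pi^{-1}\ln|(k+1)/(k-1)|$ be the Hilbert transform of the indicator of $I$. It satisfies $\int_1^\infty h^2dk=2/3$, and
$$M_21=\tfrac12[h(k+s)-h(k-s)].$$

For $s\ge2$, we have $M_1=1$ and $\|M_21\|^2\le\int_{s-1}^{s+1}h^2dk\le2/3$. Hence $B\le8/3$.

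For $s<2$, we have $\langle1,M_11\rangle=s$. Define $d_sf(k)=f(k+s/2)-f(k-s/2)$. Then $M_1=\frac12d_s^\dagger d_s$ and $M_21=d_s\psi$, with $\psi=\frac12[h(k+s/2)+h(k-s/2)]$. It follows that
$$\langle M_21,M_1^{-1}M_21\rangle\le2\int_{|k|<1+s/2}\psi^2dk .$$
Because the Hilbert transform is an isometry, $\int_{\mathbb R}\psi^2dk=2-s/2$. For $k>1$,
$$2\psi(k+s/2)\ge h(k)+h(k+2)=h\big((k+1)/2\big),$$
so the region $|k|>1+s/2$ carries at least $2/3$ of this integral. Therefore $B\le s+2(2-s/2-2/3)=8/3$, which proves Eq. (13).

### 3. Derivative bounds

For $\varphi=Q^2/(Q^2+t^2)$, the ratios $Q^j\varphi^{(j)}/\varphi$ are polynomials in $p=t^2/(Q^2+t^2)\in[0,1]$:

| $j$ | $Q^j\varphi^{(j)}/\varphi$ | bound |
|---|---|---|
| 2 | $8p^2-6p$ | at least $-9/8$ |
| 3 | $24p(1-p)(1-2p)$ | modulus at most $c_3=2.31$ |
| 4 | $-24p(1-p)(16p^2-20p+5)$ | modulus at most $c_4=7.3$ |
| 5 | $240p(1-p)^2(1-4p)(3-4p)$ | modulus at most $c_5=31.5$ |

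The moduli are largest near $p=0.211$, $0.1375$ and $0.455$, respectively. The term $bQ^2$ corresponds to $p=1$.

Introduce
$$\rho=\frac{\sqrt{y/\pi}}{Q},\qquad \delta=\frac{y_r}{\pi Q^2}=\rho^2-\frac14-\frac3{4\pi Q}.$$
Since $x=\theta y''/\pi$ and $y/(QK)=\rho\sqrt\theta$, Eq. (13) gives
$$x\ge\theta\Big(\frac12-\frac98\delta\Big),\qquad |x_j|\le c_j\,\delta\,\rho^{j-2}\theta^{j/2}\quad(j=3,4,5).\tag{14}$$

## Appendix D: Weak and intermediate repulsion

We now prove (B2) and (B3). Concavity reduces them to estimates at the single point $Q=1$.

At $Q=1$, the function $e=\mathcal K1$ ranges from $e_1=\pi^{-1}\arctan2=0.352416\ldots$ to $\frac12$. In particular $\|\mathcal K\|\le\frac12$, and $(1-e_1)^{-1}\le Z\le2$. The mean of $e$ is
$$\bar e=\pi^{-1}\big(2\arctan2-\tfrac12\ln5\big)=0.448683\ldots$$
and its variance is at most $(\frac12-\bar e)(\bar e-e_1)$. With $r=(e-\bar e)/(1-\bar e)$, one has the identity
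$$y=(1-\bar e)^{-1}+\tfrac12\langle r,(1-\mathcal K)^{-1}r\rangle .$$
It follows that $1.8138\le y(1)\le1.8464$. Thus $\gamma<1.74$ for $Q\ge1$.

Next, $Z(1)=1+\int_{-1}^1\mathcal K_eZ\,dq$, where $\mathcal K_e=(2+q^2)/[\pi(4+q^4)]$ is the even part of $\mathcal K(1-q)$. The ranges of $\mathcal K_e$ and $Z$ have lengths at most $0.033$ and $0.456$. A covariance is bounded by a quarter of the product of the ranges, so
$$|Z(1)-1-e_1y(1)|\le0.0076 .$$
With $K=Z(1)^2$, this gives
$$(\sqrt y)'(1)\le1.012,\qquad 1.33\le v(1)\le1.37.\tag{15}$$
Hence $\theta\ge0.766$ for $Q\ge1$, and (B1) gives $U\ge0.57$.

Concavity yields $\sqrt y\le1.012\,Q+0.347$ for $Q\ge1$. Therefore
$$\rho\le0.571+\frac{0.196}Q,\qquad \delta\le0.07605-\frac{0.0149}Q+\frac{0.03842}{Q^2}.$$
For $Q\ge1$ we obtain $\rho\le0.767$ and $\delta\le0.0996$. Inserting these in Eq. (14) proves (B2).

If $U\ge1.16$, then $2.215\le v\le2\rho Q$, which requires $Q>3/2$. In that range $\rho\le0.7017$ and $\delta\le0.0832$, and Eq. (14) proves (B3).

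## Appendix E: Strong repulsion

This last Appendix proves (B4). Throughout, $Q\le1$.

### 1. Bounds on the resolvent

Both $u$ and $v$ increase with $Q$. Evaluating at $Q=1$,
$$\frac1\pi\le u\le\frac1\pi+2\int_0^2\mathcal K(k)^2dk<0.472,\qquad v\le1.37,\qquad U\le0.65 .$$
Also $v\le2Q$, because $v'\le2$.

For $0\le k\le2Q\le2$, one has $\mathcal K(k)\mathcal K(2Q-k)\ge\mathcal K(2Q)/\pi$. The first two terms of the series for $R$ then give
$$w\ge(1+2Q/\pi)\,\mathcal K(2Q)>0.104 .$$
Thus $\zeta\equiv u/w=2U/x\le4.54$.

To bound $\eta_1=w'/(2w)$ and $\eta_2=w''/(4w)$, we move the two endpoints $k_\pm$ of the interval separately. Write $f_+(q)=f(k_+-q)$ and $f_-(q)=f(q-k_-)$, and let $\phi=\partial_k\mathcal K+u\mathcal K$. Using $\partial R(k,q)/\partial k_\pm=\pm R(k,k_\pm)R(k_\pm,q)$, we find
$$\begin{aligned}w&=\mathcal K(2Q)+\langle\mathcal K_+,(1+R)\mathcal K_-\rangle,\\ w\eta_1&=\partial_{k_+}w=\phi(2Q)+\langle\phi_+,(1+R)\mathcal K_-\rangle,\\ w\eta_2&=-\partial_{k_-}\partial_{k_+}w=(\partial_k\phi+u\phi)(2Q)+\langle\phi_+,(1+R)\phi_-\rangle+w^3 .\end{aligned}$$

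The first line defines positive weights. With respect to them, $\eta_1$ is an average of $\phi/\mathcal K$, which lies in $[u-1,u]$ for $k\ge0$. Similarly, $\eta_2-w^2$ is an average of products of two such ratios and of the number
$$(\phi/\mathcal K)^2+\partial_k^2\ln\mathcal K\qquad\text{at }k=2Q .$$
Since $-1/(4k^2)\le\partial_k^2\ln\mathcal K\le\frac14$ and $v\le2Q$, we obtain
$$U-v\le v\eta_1\le U,\qquad -0.47\le v^2\eta_2\le(v-U)^2+\frac{v^2}4+\frac{x^2}4.\tag{16}$$

### 2. Signs of the coefficients

Equation (1) gives $x_3=x^2+xv\eta_1$ and $x_4=x^3+3x^2v\eta_1+xv^2\eta_2$. Equation (6) becomes
$$\frac\Lambda x=\frac{12U}x(1-x)^2+10-6x-\tfrac52x^2+(4+7x-6U)v\eta_1-3v^2\eta_2 .$$
By Eq. (16) and $x\le\frac12$,
$$\frac\Lambda x\ge6U+6.18-(7.5-6U)(v-U)-3(v-U)^2-\tfrac34v^2 .$$
The right side increases with $U$, and $U\ge v/\pi$. Hence
$$\Lambda/x\ge6.18-3.21v-0.85v^2>0\qquad\text{for }v\le1.37 .$$

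In the same way, Eq. (9) becomes
$$\frac{F_{\mathcal C}}x=54-34x+\tfrac12x^2-6\zeta-12U(2-x)+(6U+5x-4)v\eta_1+3v^2\eta_2 .$$
If $6U+5x-4\ge0$, the term in $\eta_1$ is at least $-5x(v-U)\ge-4.67x$. Otherwise it is at least $-(4-6U)U\ge-\frac23$. Therefore
$$F_{\mathcal C}/x\ge36.32-6\zeta-30.87x .$$
Under the constraints $x\le\min(\frac12,1.3/\zeta)$ and $\zeta\le4.54$, the right side is smallest at $\zeta=4.54$, where it exceeds $0.2$. This proves (B4).

## References

[1] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[2] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

[3] T. C. Dorlas, J. T. Lewis, and J. V. Pulé, Commun. Math. Phys. **124**, 365 (1989).

[4] G. De Rosi, P. Massignan, M. Lewenstein, and G. E. Astrakharchik, arXiv:1905.07391.

[5] M. L. Kerr, G. De Rosi, and K. V. Kheruntsyan, arXiv:2404.06092.

[6] M. Panfil and Z. Ristivojevic, arXiv:2410.12986.

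[7] Z. Ristivojevic, arXiv:2604.24784.

[8] V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993).

[9] K. K. Kozlowski, arXiv:1112.6199.

[10] R. M. Gabriel, J. London Math. Soc. **32**, 286 (1957).

[11] C. Borell, Math. Ann. **263**, 179 (1983).

[12] E. R. Love, Q. J. Mech. Appl. Math. **2**, 428 (1949).

[13] M. Gaudin, Phys. Rev. A **4**, 386 (1971).

[14] F. Spitzer, Trans. Amer. Math. Soc. **82**, 323 (1956).

[15] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions* (de Gruyter, 2012), Chap. 6.
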